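\documentclass{amsbook}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundaries of $\eps$-neighbourhoods in higher dimensions]{On Boundaries of $\eps$-neighbourhoods in Higher Dimensions: Normal Forms, Classification, and Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to ambient homeomorphism, the boundary singularities of the closed $\eps$-neighbourhood $E_\eps$ of an arbitrary compact set $E\subset\R^3$, for every $\eps>0$. Near each boundary point the complement is a lens $\{|t|<\psi(s)\}$, and every lens occurs. In all dimensions $d$ we obtain a bi-Lipschitz classification, by lenses with semiconcave $\psi$, outside a compact set of finite $(d-2)$-dimensional measure. It applies whenever the nearest points in $E$ form a set of length less than $2\pi\eps$. These results are sharp: at points whose nearest points form a circle, the bi-Lipschitz normal form can fail in every dimension $d\geq3$, and the topological one in every dimension $d\geq4$. Finally, we show that the topologically singular boundary points form a compact set of topological dimension at most $d-2$.
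\end{abstract}

\maketitle
\tableofcontents

\chapter{Introduction}

\section{Motivation}
Let $E\subset\R^d$ be non-empty and compact, where $d\geq2$, and let $\eps>0$. We write $d_E$ for the distance from $E$ and set
\[
E_\eps:=\{d_E\leq\eps\},\qquad \Omega:=\R^d\setminus E_\eps .
\]
Lamb, Rasmussen and Timperi \cite[Theorem~1]{LRT} sorted the non-smooth points of $\partial E_\eps$ in the plane into eight categories, with no restriction on $E$ or $\eps$. They asked how their results extend to dimension three and higher.

Following them, we call the nearest points to $x$ in $E$ the \emph{contributors} of $x$, and denote their set by $\Pi_E(x)$. In the plane, the shape of $\partial E_\eps$ near $x$ is governed by the parts of $E$ close to at most two contributors. In space a whole circle of contributors may be involved, and thin pieces of $\Omega$ facing in all directions around this circle may accumulate at $x$. We show that a single normal form nevertheless survives in dimension three, and that three is the last dimension in which it holds at every point.

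\section{Main results}
Two germs $(\Omega,x)$ and $(\Omega',x')$ are \emph{topologically equivalent} if a homeomorphism $O\to O'$ between open neighbourhoods in $\R^d$ maps $x$ to $x'$ and $\Omega\cap O$ onto $\Omega'\cap O'$. \emph{Bi-Lipschitz equivalence} is defined likewise. A function $\psi$ is \emph{semiconcave} if $\psi(s)-C|s|^2$ is concave for some $C$.

\begin{definition}[Lens]
Let $\psi$ be continuous near $0\in\R^{d-1}$, with $\psi(0)=0$ and $0\in\overline{\{\psi>0\}}$. The germ at the origin of
\[
\Lambda(\psi):=\{(s,t)\in\R^{d-1}\times\R: |t|<\psi(s)\}
\]
is called a \emph{lens}. We call the lens Lipschitz or semiconcave if $\psi$ is.
\end{definition}

A point $x\notin E$ is \emph{critical} if $x\in\conv\Pi_E(x)$, and \emph{regular} otherwise. We need a much stronger form of criticality.

\begin{definition}[Encircled point]
A point $x\in\partial E_\eps$ is \emph{encircled} if $x\in\conv(\Pi_E(x)\cap H)$ for every affine hyperplane $H$ through $x$.
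\end{definition}

By Proposition~\ref{prop:enc}, the encircled points form a compact set of finite Hausdorff measure $\cH^{d-2}$, and each of them satisfies $\cH^1(\Pi_E(x))\geq2\pi\eps$. There are none in the plane. The critical boundary points, by contrast, can have positive $\cH^{d-1}$-measure. Our first result classifies the points that are not encircled, by means of a normal form for the distance function itself.

\begin{mainthm}[Bi-Lipschitz classification]\label{thm:lip}
Let $E\subset\R^d$ be compact, let $\eps>0$, and suppose that $x\in\partial E_\eps$ is not encircled. Then there are bi-Lipschitz coordinates $(s,t)\in\R^{d-1}\times\R$ centred at $x$ and a semiconcave function $\psi$ such that
\[
d_E=\eps+\psi(s)-|t|\qquad\text{near }x.
\]
In particular, $(\Omega,x)$ is bi-Lipschitz equivalent to a semiconcave lens. Conversely, up to a dilation, every semiconcave lens is the germ of $\Omega$ at a non-encircled boundary point of some $E_\eps$.
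\end{mainthm}

In dimension three the topological classification has no exceptions.

\begin{mainthm}[Classification in dimension three]\label{thm:three}
Let $E\subset\R^3$ be compact, $\eps>0$ and $x\in\partial E_\eps$. Then $(\Omega,x)$ is topologically equivalent to a lens $\Lambda(\psi)$, by a homeomorphism that also maps $\{d_E=\eps\}$ to $\{|t|=\psi(s)\}$.

Conversely, every lens $\Lambda(\psi)$ is topologically equivalent to the germ $(\Omega,0)$ for $E=F\times\{-\eps,\eps\}$, where $F\subset\R^2$ is any compact set that agrees with $\{\psi\leq0\}$ near $0$.
\end{mainthm}

Thus the singularities in space are exactly those produced by two parallel copies of a planar set. Our third result shows that neither theorem extends further.

\begin{mainthm}[Sharpness]\label{thm:sharp}
Let $d\geq3$, $\eps>0$, and let $A\subset\R^{d-2}$ be non-empty, compact and nowhere dense. There is a compact set $E\subset\R^d$ such that each $x\in A\times\{0\}$ lies on $\partial E_\eps$, the set $\Pi_E(x)$ is a circle of radius $\eps$, and
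\begin{itemize}
\item[(i)] if $d=3$, then $(\Omega,x)$ is not bi-Lipschitz equivalent to any Lipschitz lens;
\item[(ii)] if $d\geq4$, then $(\Omega,x)$ is not topologically equivalent to any lens.
\end{itemize}
\end{mainthm}

Hence the bi-Lipschitz normal form holds at all boundary points of all $\eps$-neighbourhoods exactly when $d=2$, and the topological one exactly when $d\leq3$. The threshold $2\pi\eps$ is optimal. So is the dimension $d-2$ of the exceptional set, since $A$ may have positive measure.

Finally, let $\Sigma(E_\eps)$ be the set of $x\in\partial E_\eps$ for which $(\Omega,x)$ is not topologically equivalent to an open half-space at a boundary point.

\begin{mainthm}[The set of topological singularities]\label{thm:dim}
The set $\Sigma(E_\eps)$ is compact and has topological dimension at most $d-2$. For $d=3$ it is locally homeomorphic to nowhere dense subsets of the plane. Conversely, if $A\subset\R^{d-1}$ is compact and nowhere dense, then $A\times\{0\}=\Sigma(E_\eps)$ for some compact $E\subset\R^d$.
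\end{mainthm}

For example, in $\R^3$ this set can be a Sierpi\'nski carpet but cannot contain a Menger curve. For $d=2$ we recover the total disconnectedness of the set of chain singularities \cite[Theorem~3]{LRT}.

\section{Context}

\subsection*{The planar classification}
The categories of \cite{LRT} appear in Theorem~\ref{thm:lip} as follows. Regular points give the lens $\{|t|<-s\}$. They comprise the smooth points, wedges and shallow singularities (S1, S4, S5), whose differences are not seen by bi-Lipschitz maps. At a critical point, consider $\{\psi>0\}$ on one side of $0\in\R$. Near $0$ it is empty, or it is an interval ending at $0$ (sharp), or it has infinitely many components (chain). It cannot be empty on both sides, and the five remaining combinations are the types S2, S3 and S6--S8.

\subsection*{Regular points and positive reach}
In any dimension, the boundary is a semiconcave graph near a regular point \cite{Fu}. For $d\leq3$ almost every radius is a regular value \cite{Ferry,Fu,RZ12}. These results do not describe the boundary at critical points. For sets with positive reach, Rataj and Zaj\'i\v cek \cite{RZ17} gave a local classification in the plane, and Lytchak \cite{Lyt} described neighbourhoods of points whose tangent cone has maximal dimension. The set $\overline\Omega$ need not have positive reach, and may have infinitely many components.

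\subsection*{Normal forms at critical points}
Topological Morse lemmas for distance functions are known at non-degenerate critical points \cite{GR}, for generic surfaces and submanifolds \cite{SYM,ACD}, and for finite sets \cite{Arn}. In these settings the critical points are isolated and have finitely many contributors. Theorem~\ref{thm:lip} requires neither property. Sets of the form $F\times\{-\eps,\eps\}$ are a familiar source of irregular examples, see \cite[Example~2.2]{RW} and \cite{ACD,LRT}. To our knowledge, it was not known that they exhaust the singularities in $\R^3$, or that they fail to do so in $\R^4$.

\section{Structure of the paper}
Chapter~\ref{ch:basic} collects the facts we need about contributors and encircled points. Theorem~\ref{thm:lip} is proved in Chapter~\ref{ch:local}. Chapter~\ref{ch:three} treats encircled points in $\R^3$ and completes the proof of Theorem~\ref{thm:three}. Theorems~\ref{thm:sharp} and~\ref{thm:dim} are proved in Chapters~\ref{ch:counter} and~\ref{ch:dim}.

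\section{Outlook}
For $d\geq4$ we show that new singularities appear at encircled points, but we do not classify them. Also, our theorems determine which germs occur without deciding when two lenses are equivalent. The function $\psi$ is not unique.

\chapter{Contributors and Encircled Points}\label{ch:basic}

All our statements are invariant under dilations, so from now on $\eps=1$. For a point $p$ with $d_E(p)=1$ we write $N(p):=\Pi_E(p)-p\subset S^{d-1}$.

\section{Properties of Contributors}
For every unit vector $n$,
\begin{equation}\label{eq:ball}
|q-(p+n)|\geq1\quad\Longleftrightarrow\quad \ip{n}{q-p}\leq\tfrac12|q-p|^2 .
\end{equation}

\begin{lemma}[Orientation of contributors]\label{lem:basic}
Let $d_E(p)=1$.
\begin{itemize}
\item[(i)] If $d_E(p_k)=1$, $n_k\in N(p_k)$ and $(p_k,n_k)\to(p,n)$, then $n\in N(p)$.
\item[(ii)] If $n\in N(p)$ and $d_E(q)\geq1$, then $\ip{n}{q-p}\leq\frac12|q-p|^2$.
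\item[(iii)] If $q_k\to p$, $d_E(q_k)<1$ and $(q_k-p)/|q_k-p|\to v$, then $\ip nv\geq0$ for some $n\in N(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $E$ is closed, and (ii) follows from \eqref{eq:ball}. For (iii), take $y_k\in\Pi_E(q_k)$. Since $|y_k-q_k|<|y_k-p|$, we have $\ip{y_k-p}{q_k-p}>0$. A subsequence of $y_k-p$ converges to the required $n\in N(p)$.
\end{proof}

\section{The Set of Encircled Points}

\begin{prop}[Encircled points]\label{prop:enc}
\leavevmode
\begin{itemize}
\item[(i)] The encircled points form a finite union of compact sets, each bi-Lipschitz homeomorphic to a subset of $\R^{d-2}$.
\item[(ii)] For $d=2$ there are no encircled points. For $d=3$, a boundary point $x$ is encircled if and only if $N(x)$ contains a great circle.
\item[(iii)] If $x$ is encircled, then $\cH^1(N(x))\geq2\pi$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For a fixed unit vector $e$, the condition $0\in\conv(N(x)\cap e^\perp)$ is closed in $x$, by Carath\'eodory's theorem and Lemma~\ref{lem:basic}(i). So the encircled points form a compact set.

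We now use a standard covering argument, compare \cite{AAC}. Each encircled point $x$ has orthogonal vectors $n_1(x),n_2(x)\in N(x)$. Split these points into finitely many classes, within which each of $x,n_1(x),n_2(x)$ varies by at most $1/10$. Let $m_1,m_2$ be the vectors of one member of a class. For $x,x'$ in that class, Lemma~\ref{lem:basic}(ii) applied at $x$ and at $x'$ gives
\[
|\ip{m_i}{x'-x}|\leq\big(\tfrac1{20}+\tfrac1{10}\big)|x'-x|,\qquad i=1,2.
\]
Hence the projection onto $\{m_1,m_2\}^\perp$ is bi-Lipschitz on the closure of the class.

(ii) Let $x$ be encircled, and let $\xi$ be a limit of directions from $x$ to points of $\Omega$ that tend to $x$. By Lemma~\ref{lem:basic}(ii), $\ip n\xi\leq0$ on $N(x)$. A convex combination of elements of $N(x)$ can therefore vanish only if it uses elements of $\xi^\perp$ alone. For $d=2$ the line $\R\xi$ gives a contradiction. For $d=3$ and a unit vector $v\perp\xi$, the plane spanned by $\xi$ and $v$ shows that $\pm v\in N(x)$. Conversely, every plane through $0$ contains two antipodal points of any given great circle.

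(iii) Let $d\geq3$ and $\cH^1(N(x))<2\pi$. Write $N(x)=R\cup P$, with $R$ rectifiable and $P$ purely unrectifiable \cite[Theorem~15.6]{Mat}. The Besicovitch--Federer theorem \cite[Theorem~18.1]{Mat} says that a purely unrectifiable set of finite length projects to a null set on almost every line. Such a set therefore misses almost every affine hyperplane. Applying this in central projections of spherical caps, we get $P\cap e^\perp=\varnothing$ for almost every $e$. By the spherical Crofton formula \cite[3.2.48]{Fed}, the mean number of points of $R\cap e^\perp$ is $\cH^1(R)/\pi<2$. So some $N(x)\cap e^\perp$ has at most one point, and $x$ is not encircled.
\end{proof}

\chapter{Local Structure of the Distance Function}\label{ch:local}

In this chapter we prove Theorem~\ref{thm:lip}. We first obtain the normal form with a Lipschitz function in place of $\psi$, and then exchange that function for a semiconcave one.

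\section{Comparing Lipschitz Functions}
For germs of functions at $0\in\R^k$, we write $f\sim g$ if $f=g\circ\Phi$ for a germ of a bi-Lipschitz homeomorphism $\Phi$ fixing $0$. A Lipschitz function $f$ \emph{descends along $w$} on an open set $W$ if, for some $\eta>0$,
\[
f(p+\tau w)\leq f(p)-\eta\tau\quad\text{whenever }\tau\geq0\text{ and }[p,p+\tau w]\subset W.
\]
Equivalently, $\partial_wf\leq-\eta$ almost everywhere on $W$. Bounds on directional derivatives are understood in this sense below. A uniform upper or lower bound of this kind passes from a family of functions to its minimum.

The following is a variant of the Lipschitz implicit function theorem, in which nothing is assumed where the two functions agree.

\begin{lemma}[Straightening]\label{lem:straight}
Let $f,g$ be Lipschitz near $0$, with $f(0)=g(0)$. If both descend along $w$ on $W:=\{f\neq g\}$, then $f\sim g$.
\end{lemma}

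\begin{proof}
Let $L$ be a common Lipschitz constant and $\eta$ a common rate of descent. Take $p\in W$ near $0$ with $g(p)>f(p)$, and move from $p$ in the direction $w$. While we are in $W$ both functions decrease. We cannot leave $W$ before $g$ has dropped below $f(p)$, because until then $g\geq f(p)>f$. If $g(p)<f(p)$, the same reasoning applies in the direction $-w$.

Hence the component of $W\cap(p+\R w)$ containing $p$ has a unique point $\Phi(p)=p+\lambda(p)w$ with $g(\Phi(p))=f(p)$, and
\begin{equation}\label{eq:lambda}
|\lambda(p)|\leq|f(p)-g(p)|/\eta .
\end{equation}
Put $\lambda=0$ off $W$. We claim that $|\lambda(p')-\lambda(p)|\leq2L|p'-p|/\eta$ for each $p$ and all $p'$ close enough to $p$. If $p\notin W$, this follows from \eqref{eq:lambda}. If $p\in W$, the function $\tau\mapsto g(p'+\tau w)-f(p')$ decreases at rate $\eta$ on a fixed open interval containing $0$ and $\lambda(p)$. Its modulus at $\lambda(p)$ is at most $2L|p'-p|$, which proves the claim.

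Thus $\Phi$ is Lipschitz on a small ball. Interchanging $f$ and $g$ yields its Lipschitz inverse.
\end{proof}

\section{A Lipschitz Normal Form}
In this section and the next, $x=0$ is a critical boundary point that is not encircled. Choose a unit vector $e$ with $0\notin\conv(N(0)\cap e^\perp)$. By separation there is a unit vector $\ell\perp e$ with $\ip n\ell>0$ for all $n\in N(0)\cap e^\perp$.

Let $Y:=\{y\in E:|y|\leq1+\delta\}$ and $n_y:=y/|y|$. Then $d_E=d_Y$ near $0$. By compactness, if $\delta>0$ is small there is $c\in(0,1)$ with
\begin{equation}\label{eq:c}
\max\{|\ip{n_y}e|,\ \ip{n_y}\ell\}\geq c\qquad\text{for all }y\in Y.
\end{equation}
Write points as $(\sigma,b)=\sigma+be$ with $\sigma\in e^\perp$. We bend the lines parallel to $e$ by the diffeomorphism $P(\sigma,b):=(\sigma+b^2\ell/c,\,b)$, and set
\[
u_y(p):=|P(p)-y|-1,\qquad u:=\min_{y\in Y}u_y .
\]
Near $0$ we have $u=d_E\circ P-1$, and $\nabla u_y(0)=-n_y$.

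Put $w_\pm:=\frac c2\ell\pm e$ and $\eta:=c^2/8$. By \eqref{eq:c},
\[
\max\{\ip{n_y}{w_+},\ip{n_y}{w_-}\}=|\ip{n_y}e|+\tfrac c2\ip{n_y}\ell\geq4\eta .
\]
Cover $Y$ by the compact sets
\[
Y_\pm:=\{y\in Y:\ip{n_y}{w_\mp}\leq2\eta\},\quad
Y_0:=\{y\in Y:\ip{n_y}{w_+},\ip{n_y}{w_-}\geq2\eta\}.
\]
Let $u_+,u_-,u_0$ be the minima of $u_y$ over these sets, omitting $u_0$ if $Y_0$ is empty. Since $0\in\conv N(0)$, both $Y_+$ and $Y_-$ contain a contributor of $0$, so $u_\pm(0)=0$. Near $0$, the derivatives $\partial_{w_\pm}u_y$ differ from their values at $0$ by at most $\eta/2$, uniformly in $y$. Therefore
\begin{equation}\label{eq:rates}
\partial_{w_\pm}u_\pm\leq-\tfrac72\eta,\qquad
\partial_{w_\mp}u_\pm\geq-\tfrac52\eta,\qquad
\partial_{w_\pm}u_0\leq-\eta .
\end{equation}
For $h:=u_--u_+$, since $e=(w_+-w_-)/2$, it follows that
\begin{equation}\label{eq:h}
\pm\partial_{w_\pm}h\geq\eta,\qquad \pm\partial_eu_\pm\leq-\eta/2,\qquad \partial_eh\geq\eta .
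\end{equation}
Thus $(\sigma,b)\mapsto(\sigma,h(\sigma,b))$ is a bi-Lipschitz germ, and $\{h=0\}$ is a Lipschitz graph $b=m(\sigma)$ with $m(0)=0$. On $\{\pm h>0\}$ we have $u=\min\{u_\pm,u_0\}$, so
\begin{equation}\label{eq:desc}
\partial_{w_\pm}u\leq-\eta\quad\text{on }\{\pm h>0\}.
\end{equation}

\begin{lemma}[Splitting along the middle surface]\label{lem:split}
Let $\psi_0(\sigma):=u(\sigma,m(\sigma))$. Then $u\sim\psi_0(\sigma)-|t|$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, for a large constant $M$ the function $v:=\psi_0(\sigma)-M|h|$ descends along $w_\pm$ on $\{\pm h>0\}$. It agrees with $u$ on $\{h=0\}$. Hence the function $v'$ that equals $v$ on $\{h\geq0\}$ and $u$ on $\{h\leq0\}$ is Lipschitz. By \eqref{eq:desc}, Lemma~\ref{lem:straight} with $w=w_+$ gives $u\sim v'$, and with $w=w_-$ it gives $v'\sim v$. Now take $t:=Mh$ as the last coordinate.
\end{proof}

\section{A Semiconcave Normal Form}
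The bending $P$ is designed for the next lemma. We combine it with the classical device of exponential convexification.

\begin{lemma}[The fibrewise maximum]\label{lem:max}
For small $r>0$ and $\sigma$ near $0$, the function $u(\sigma,\cdot)$ has a unique maximiser $\beta(\sigma)$ on $[-r,r]$. The map $\beta$ is continuous, $\beta(0)=0$, and $\psi(\sigma):=u(\sigma,\beta(\sigma))$ is semiconcave near $0$.
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\partial_b^2u_y(0)=\frac{1-\ip{n_y}e^2}{|y|}-\frac2c\ip{n_y}\ell\leq1-\frac2c\ip{n_y}\ell .
\]
With $\lambda:=(2+2/c)/c^2$, either alternative in \eqref{eq:c} yields
\[
\partial_b^2u_y(0)-\lambda\big(\partial_bu_y(0)\big)^2\leq-1 .
\]
So the functions $G_y:=-\exp(-\lambda u_y)$ satisfy $\partial_b^2G_y\leq-\lambda/2$ on a convex neighbourhood of $0$ independent of $y$. All their second derivatives are uniformly bounded there. For large $C$, the functions $G_y-C|\sigma|^2$ are therefore concave in $(\sigma,b)$. Their minimum $-\exp(-\lambda u)-C|\sigma|^2$ is concave, and it is strictly concave in $b$. This gives the uniqueness, and hence the continuity, of $\beta$. By \eqref{eq:h} we have $u(0,b)<0=u(0,0)$ for $b\neq0$, so $\beta(0)=0$.

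Maximising a concave function over one variable preserves concavity. Hence $-\exp(-\lambda\psi)$ is semiconcave. So is $\psi$ near $0$, being a smooth increasing function of it.
\end{proof}

\begin{lemma}[Comparison of the two profiles]\label{lem:profiles}
We have $\psi_0\sim\psi$.
\end{lemma}

\begin{proof}
Both functions are Lipschitz and vanish at $0$. By Lemma~\ref{lem:straight} it suffices to show that both descend along $w:=\frac c2\ell$ on $\{\psi_0\neq\psi\}=\{m\neq\beta\}$. Fix $\sigma$ in this set and let $\tau>0$ be small.

At $p:=(\sigma,m(\sigma))$ we have $u_+(p)=u_-(p)$. If this value were $u(p)$, then $m(\sigma)$ would maximise $u(\sigma,\cdot)$, because $u_+$ decreases and $u_-$ increases in $b$. Hence $u=u_0$ near $p$. By \eqref{eq:h}, $h(p+\tau w_-)<0<h(p+\tau w_+)$. So the point of the graph of $m$ over $\sigma+\tau w$ is $p+\tau w'$ with $w'\in[w_-,w_+]$. Now \eqref{eq:rates} gives
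\[
\psi_0(\sigma+\tau w)\leq\psi_0(\sigma)-\eta\tau .
\]

At $q:=(\sigma,\beta(\sigma))$ we have $\pm h(q)>0$ for one of the signs. With that sign, \eqref{eq:desc} gives
\[
\psi(\sigma-\tau w)\geq u(q-\tau w_\pm)\geq\psi(\sigma)+\eta\tau .
\]
Thus both derivatives along $w$ are at most $-\eta$ wherever they exist in $\{m\neq\beta\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lip}}

\begin{proof}
\emph{Step 1: The normal form.} Let $x=0$. If $x$ is critical, combine Lemmas~\ref{lem:split}--\ref{lem:profiles}. If $x$ is regular, choose orthonormal coordinates $(s,t)$ in which every $n\in N(0)$ has a positive $s_1$-component. Then $d_E-1$ and $-s_1-|t|$ both descend along the $s_1$-axis near $0$, and Lemma~\ref{lem:straight} applies. In either case $x\in\partial\Omega$ implies $0\in\overline{\{\psi>0\}}$.

\emph{Step 2: Realisation.} Let $\Lambda(\psi)$ be a semiconcave lens. On a small closed ball about $0$, the function $\psi$ is the minimum of a compact family of functions $q(s)=C|s|^2+(\text{affine})$, with a common $C>0$. Over this ball, the complement of $\Lambda(\psi)$ is the union of the solid paraboloids $\{\pm t\geq q(s)\}$.

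Put $\rho:=1/(2C)$. Each paraboloid contains all closed balls of radius $\rho$ tangent to its boundary from inside. A point of the paraboloid either lies in such a ball or is at distance at least $\rho$ from the boundary. So the paraboloid is a union of closed $\rho$-balls. Let $E$ be the compact set of all $y$ with $|y|\leq2\rho$ for which $\overline{B_\rho(y)}$ lies in one of the paraboloids. Near $0$, the complement of $E_\rho$ is then $\Lambda(\psi)$.

Since $q(0)\geq0$, the origin is interior to none of the paraboloids. Each contributor of $0$ is therefore normal to one of them at $0$, and has non-zero $t$-coordinate. So $0$ is not encircled. A dilation turns $\rho$ into $\eps$.
\end{proof}

\chapter{Classification of Boundary Points in Dimension Three}\label{ch:three}

It remains to treat an encircled point $x$ in $\R^3$. We slice a neighbourhood of $x$ into planes and fill each plane with curves that meet $\{d_E\geq1\}$ in connected sets. The directions of these curves may spin without limit as a slice shrinks to a point, so the rotation has to be confined to a disc that shrinks with the slice.

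\section{Planar Slices}
By Proposition~\ref{prop:enc}(ii), we can choose coordinates $(s,z)\in\R\times\C$ with $x=0$ and $\{0\}\times S^1\subset E$. Fix $r\leq1/40$, let $I:=[-r,r]$, and set
\[
K:=\{(s,z)\in I\times\C:|z|\leq1,\ d_E(s,z)\geq1\},\qquad K_s:=\{z:(s,z)\in K\}.
\]
On $K$ we have $s^2+(1-|z|)^2\geq1$, and hence
\begin{equation}\label{eq:horn}
|z|\leq s^2 .
\end{equation}

\begin{lemma}[Contributors are almost parallel to the slices]\label{lem:horiz}
If $r$ is small, then $|n'|\geq1/2$ whenever $p\in K\setminus\{0\}$, $d_E(p)=1$ and $(n_1,n')\in N(p)$.
\end{lemma}

\begin{proof}
Otherwise there are such points $p_k\to0$ and vectors $n_k\in N(p_k)$ converging to some $n=(n_1,n')\in N(0)$ with $|n'|\leq1/2$. By \eqref{eq:horn} we may assume that $p_k/|p_k|\to(\pm1,0)$. Lemma~\ref{lem:basic}(ii) gives $\ip n{p_k}\leq\frac12|p_k|^2$ and $\ip{n_k}{-p_k}\leq\frac12|p_k|^2$. Dividing by $|p_k|$ and taking limits yields $n_1=0$, a contradiction.
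\end{proof}

Fix such an $r$. For $p=(s,z)$ and $n'$ as in the lemma, we call $\nu:=n'/|n'|$ a \emph{normal} of $K_s$ at $z$. By Lemma~\ref{lem:basic}(ii),
\begin{equation}\label{eq:normal}
\ip\nu{z'-z}\leq|z'-z|^2\qquad\text{for all }z'\in K_s .
\end{equation}
Put $\alpha:=1/20$. For $s\in I\setminus\{0\}$ and $\ell\in S^1$, define
\begin{align*}
a_+(s,\ell)&:=\min\{\ip z\ell: K_s\text{ has a normal }\nu\text{ at }z\text{ with }|\nu-\ell|\leq\alpha\},\\
a_-(s,\ell)&:=\max\{\ip z\ell: K_s\text{ has a normal }\nu\text{ at }z\text{ with }|\nu+\ell|\leq\alpha\},
\end{align*}
where $\min\varnothing=+\infty$ and $\max\varnothing=-\infty$. By Lemma~\ref{lem:basic}(i), $a_+$ is lower and $a_-$ is upper semicontinuous. Hence
\[
D(s):=\{\ell:a_+(s,\ell)\leq a_-(s,\ell)\}
\]
has a closed graph over $I\setminus\{0\}$. Since $D(s)=-D(s)$, we regard it as a subset of the circle $\R/\pi\Z$ of unoriented directions. Define the closed set
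\[
S:=\{0\}\cup\{s\in I\setminus\{0\}:\operatorname{diam}D(s)\geq\pi/4\}.
\]

\begin{lemma}[Choice of directions]\label{lem:dir}
For $s\in S$ the slice $K_s$ is a single point. There is a continuous function $\theta:I\setminus S\to\R$ with $a_-(s,e^{i\theta(s)})<a_+(s,e^{i\theta(s)})$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We have $K_0=\{0\}$. Let $s\neq0$ and $\ell\in D(s)$, and let $z_\pm\in K_s$ realise $a_\pm(s,\ell)$. The diameter $\delta$ of $K_s$ is at most $2r^2\leq\alpha$. For $z,z'\in K_s$, inequality \eqref{eq:normal} gives
\[
\ip\ell{z-z_+}\leq2\alpha\delta,\qquad \ip{-\ell}{z'-z_-}\leq2\alpha\delta .
\]
Adding these and using $a_+\leq a_-$, we get $\ip\ell{z-z'}\leq\delta/5$. If $\delta>0$ and $\ell_0$ is the direction of a diameter of $K_s$, then $|\ip\ell{\ell_0}|\leq1/5$ for all $\ell\in D(s)$. In that case $\operatorname{diam}D(s)\leq2\arcsin(1/5)<\pi/4$, so $s\notin S$.

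\emph{Step 2.} For $s\notin S$, let $\widehat D(s)$ be the shortest closed arc containing $D(s)$, or the empty set if $D(s)$ is empty. Its length is less than $\pi/4$. A slightly larger open arc contains $D(s')$, and hence $\widehat D(s')$, for all $s'$ near $s$. If $D(s)$ is empty, so is $D(s')$. Therefore
\[
O:=\{(s,\theta)\in(I\setminus S)\times\R/\pi\Z:\theta\notin\widehat D(s)\}
\]
is open, and its sections are non-empty and connected.

We find a continuous section of $O$ by an elementary case of Michael's selection argument \cite{Mic}. Subdivide each component of $I\setminus S$, locally finitely, into intervals $[s_j,s_{j+1}]$ for which there are $\theta_j$ with $[s_j,s_{j+1}]\times\{\theta_j\}\subset O$. The section at an interior division point $s_j$ contains a compact arc from $\theta_{j-1}$ to $\theta_j$. So do the sections over $[s_j,s_j']$ for some $s_j'\in(s_j,s_{j+1})$. Traverse this arc over $[s_j,s_j']$ and stay at $\theta_j$ over $[s_j',s_{j+1}]$. Finally, lift the resulting map to $\R$.
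\end{proof}

Step 2 is the place where it matters that $s$ is one-dimensional.

\section{Twisting and Bending}
Choose a continuous map $c:I\to\C$ with $|c|\leq r^2$ and $K_s=\{c(s)\}$ for $s\in S$. This is possible by linear interpolation, because $K$ is compact. The function $\max\{|z-c(s)|:z\in K_s\}$, taken to be $0$ for empty slices, is at most $2r^2$ and tends to $0$ as $\dist(s,S)\to0$. So there is a continuous $\rho:I\to[0,3r^2]$, vanishing exactly on $S$, with
\begin{equation}\label{eq:rho}
|z-c(s)|<\rho(s)\qquad\text{for }s\notin S,\ z\in K_s .
\end{equation}
Write $\ell=e^{i\theta(s)}$. Semicontinuity and a partition of unity give continuous functions $a_1,a_2$ on $I\setminus S$ with
\begin{equation}\label{eq:a12}
a_-(s,\ell)-\ip{c(s)}\ell<a_1(s)<a_2(s)<a_+(s,\ell)-\ip{c(s)}\ell .
\end{equation}
Let $\chi_s:\R\to[-1,1]$ equal $-1$ on $(-\infty,a_1(s)]$, equal $1$ on $[a_2(s),\infty)$, and be affine in between. Let $\varphi^s_\tau$ be the flow of $\dot a=\chi_s(a)$. Fix a continuous function $\kappa$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $s\notin S$, define homeomorphisms of $\C$ by
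\begin{align*}
B_s(a+ib)&:=\varphi^s_{3\min\{b^2,\rho(s)^2\}}(a)+ib,\\
T_s(\zeta)&:=c(s)+\exp\big(i\theta(s)\kappa(|\zeta|/\rho(s))\big)\,\zeta .
\end{align*}
Set $\Theta(s,\zeta):=(s,T_sB_s\zeta)$ for $s\notin S$, and $\Theta(s,\zeta):=(s,c(s)+\zeta)$ for $s\in S$. Over $I\setminus S$, both $\Theta$ and its inverse are continuous. They are also continuous over $S$, because
\[
|T_sB_s\zeta-c(s)-\zeta|\leq4\rho(s)+3\rho(s)^2 .
\]
Thus $\Theta$ is a homeomorphism of $I\times\C$ fixing the origin.

\begin{prop}[The fibres are intervals]\label{prop:int}
For every $(s,a)\in I\times\R$, the set $J:=\{b:\Theta(s,a+ib)\in K\}$ is a compact interval, a point, or empty. Its interior is $\{b:\Theta(s,a+ib)\in K\cap\Omega\}$.
\end{prop}

\begin{proof}
By \eqref{eq:horn}, $K\cap\Omega$ is open in $I\times\C$. If $s\in S$, the slice of $K$ is a point and that of $K\cap\Omega$ is empty, so the claim holds.

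Let $s\notin S$. By \eqref{eq:rho}, $T_s^{-1}$ agrees near $K_s$ with the rigid motion $z\mapsto e^{-i\theta(s)}(z-c(s))$. We use this motion to identify $K_s$ and its normals with their images, so that $\ell$ becomes $1$. Then $J=\{b:\gamma(b)\in K_s\}$, where
\[
\gamma(b):=\varphi^s_{3b^2}(a)+ib,\qquad|b|<\rho(s).
\]
Note that $\gamma'(b)=6b\,\chi_s(\operatorname{Re}\gamma(b))+i$ and $|\operatorname{Re}\gamma'|\leq18r^2\leq\alpha/4$.

\emph{Step 1: Each normal excludes a half of the curve.} Let $\nu$ be a normal at $\gamma(b_0)$, let $|b_1|<\rho(s)$, and put $\Delta:=b_1-b_0\neq0$. We show that
\begin{equation}\label{eq:block}
\ip\nu{\gamma'(b_0)}\Delta\geq0\quad\Longrightarrow\quad b_1\notin J .
\end{equation}
Since $|\gamma(b_1)-\gamma(b_0)|^2\leq2\Delta^2$, by \eqref{eq:normal} it is enough to prove that $\ip\nu{\gamma(b_1)-\gamma(b_0)}>2\Delta^2$.

Suppose first that $|\nu-1|>\alpha$ and $|\nu+1|>\alpha$. Then $|\operatorname{Im}\nu|>\alpha/2$, so $\ip\nu{\gamma'}$ has constant sign and modulus greater than $\alpha/4$. As $|\Delta|\leq6r^2<\alpha/8$, we get
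\[
\ip\nu{\gamma(b_1)-\gamma(b_0)}>\alpha|\Delta|/4>2\Delta^2 .
\]

Suppose next that $|\nu-1|\leq\alpha$. By \eqref{eq:a12}, $a_0:=\operatorname{Re}\gamma(b_0)>a_2(s)$. Hence $\gamma'(b_0)=6b_0+i$. Moreover $\varphi^s_\tau(a_0)\geq a_0+\tau$ for all real $\tau$: equality holds for $\tau\geq0$, and for $\tau<0$ we use $|\chi_s|\leq1$. With $\tau=3b_1^2-3b_0^2=6b_0\Delta+3\Delta^2$, this gives
\[
\ip\nu{\gamma(b_1)-\gamma(b_0)}\geq\ip\nu{\gamma'(b_0)}\Delta+3\Delta^2\operatorname{Re}\nu>2\Delta^2 .
\]
The case $|\nu+1|\leq\alpha$ is the mirror image, with $a_0<a_1(s)$ and $\varphi^s_\tau(a_0)\leq a_0-\tau$.

\emph{Step 2: Conclusion.} If the compact set $J$ is disconnected, there are $b_0<b_1$ in $J$ with $(b_0,b_1)\cap J=\varnothing$. Then $d_E=1$ at $\gamma(b_0)$, and $d_E<1$ at $\gamma(b)$ for $b$ slightly larger than $b_0$. Lemma~\ref{lem:basic}(iii) gives a normal $\nu$ with $\ip\nu{\gamma'(b_0)}\geq0$, contradicting \eqref{eq:block}.

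If $b_0$ is interior to $J$, then \eqref{eq:block} rules out any normal at $\gamma(b_0)$, so $d_E>1$ there. The reverse inclusion holds because $K\cap\Omega$ is open.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}

\begin{proof}
\emph{Step 1: The normal form.} By Theorem~\ref{thm:lip} we may assume that $x$ is encircled. Write $\sigma=(s,a)$. By Proposition~\ref{prop:int}, there are a compact set $A\subset I\times\R$ and functions $f\leq g$ on $A$ with
\[
\Theta^{-1}(K)=\{f(\sigma)\leq b\leq g(\sigma)\},\qquad
\Theta^{-1}(K\cap\Omega)=\{f(\sigma)<b<g(\sigma)\}.
\]
The first set is compact, so $f$ is lower and $g$ is upper semicontinuous. Since $f\leq g$, both are continuous at the points where $f=g$. The second set is open. So $\{f<g\}$ is open in $I\times\R$, and on it $f$ is also upper and $g$ also lower semicontinuous. Thus $f$ and $g$ are continuous on $A$, and they agree on the boundary of $A$ in $I\times\R$.

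Define $\psi:=(g-f)/2$ on $A$ and $\psi:=-\dist(\cdot,A)$ elsewhere. This function is continuous. Extend $(f+g)/2$ to a continuous function $m$ by Tietze's theorem. In the coordinates $(\sigma,t)$ with $t:=b-m(\sigma)$, the set $K$ is $\{|t|\leq\psi\}$ and $K\cap\Omega$ is $\{|t|<\psi\}$. Since $K_0=\{0\}$, we have $m(0)=\psi(0)=0$. This is the required normal form.

\emph{Step 2: Realisation.} This step works in every dimension. For $E=F\times\{-1,1\}$ we have $d_E(s,t)^2=d_F(s)^2+(1-|t|)^2$. Hence near the origin
\begin{equation}\label{eq:model}
\Omega=\Lambda(\psi_2),\qquad\psi_2:=1-\sqrt{1-d_F^2}.
\end{equation}
The functions $\psi_1:=\max\{\psi,0\}$ and $\psi_2$ have the same zeros near $0$. On each vertical line, map $[-\psi_1,\psi_1]$ linearly onto $[-\psi_2,\psi_2]$ and translate the two remaining half-lines. No point moves by more than $|\psi_1-\psi_2|$, so this map and its inverse are continuous also over the common zeros. It takes $\Lambda(\psi)=\Lambda(\psi_1)$ to $\Lambda(\psi_2)$.
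\end{proof}

\chapter{Counterexamples at Encircled Points}\label{ch:counter}

In this chapter we prove Theorem~\ref{thm:sharp}. We write points of $\R^d$ as $(s,z)\in\R^{d-2}\times\C$. The examples are assembled from small pieces of the complement, placed very close to the subspace $\{z=0\}$.

\section{Assembling Small Pieces}

\begin{definition}[Block]
Let $B\subset\R^{d-2}$ be a closed ball of radius $r\leq1$. A \emph{block} over $B$ consists of a compact set $X\subset B\times\{|z|\leq r^2/6\}$ with non-empty interior, and a compact set $\cN\subset X\times S^{d-1}$. For each $(p,n)\in\cN$ we require that the $s$-component of $n$ has norm at most $r^2/6$, and that
\begin{equation}\label{eq:ext}
\ip n{q-p}\leq\tfrac12|q-p|^2\qquad\text{for all }q\in X .
\end{equation}
\end{definition}

Since $A$ is nowhere dense, it is the set of limit points of a bounded sequence of distinct points outside $A$. Around these points choose closed balls $B_k$, of radii $r_k<1$ tending to $0$, whose concentric doubles are disjoint from each other and from $A$.

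\begin{lemma}[Assembly]\label{lem:assembly}
Given blocks $(X_k,\cN_k)$ over $B_k$, the set
\[
E:=(A\times S^1)\cup\bigcup_k\{p+n:(p,n)\in\cN_k\}
\]
is compact, and $\operatorname{int}X_k\subset\Omega$ for all $k$. For $s\in A$ we have $(s,0)\in\partial E_1$ and $\Pi_E(s,0)=\{s\}\times S^1$.
\end{lemma}

\begin{proof}
The sets in the union accumulate only on $A\times S^1$, so $E$ is compact. Let $(p,n)\in\cN_k$ and $q\in X_j$ with $j\neq k$. The $s$-coordinates of $p$ and $q$ are at a distance $\Delta\geq r_j+r_k$, so
\[
\ip n{q-p}\leq\tfrac16\big(r_k^2\Delta+r_k^2+r_j^2\big)\leq\tfrac13\Delta^2<\tfrac12|q-p|^2 .
\]
The same estimate holds for $q\in A\times\{0\}$, with $r_j$ replaced by $0$. It also holds for $p\in A\times\{0\}$ and $n\in\{0\}\times S^1$, with $r_k$ replaced by $0$, provided $q\neq p$. By \eqref{eq:ball}, this identifies $\Pi_E(s,0)$. Together with \eqref{eq:ext} it shows that $d_E\geq1$ on every $X_k$.

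Since $d_E$ has no local minimum outside $E$, we get $d_E>1$ on $\operatorname{int}X_k$. These interiors accumulate at every point of $A\times\{0\}$.
\end{proof}

\section{Twisted Rods in Dimension Three}
A bi-Lipschitz map can produce only a logarithmic amount of rotation between two scales, a principle that goes back to John \cite{John}. We construct thin rods that twist much more than this.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
\emph{Step 1: The blocks.} Fix $k$ and translate the $s$-axis so that $B_k=[-r,r]$. Let $\mathcal E:=\{a+ib:a^2+k^2b^2<1\}$, and let $H(\phi)$ be the support function of this ellipse, which is smooth. For small $w>0$ put $\omega:=w^{-1/3}$ and
\[
R:=\{(s,z):e^{-i\omega s}z\in w\mathcal E\}.
\]
Let $X:=\overline R\cap\{|s|\leq r\}$. Let $\cN$ consist of the points $p\in\partial R\cap X$ with their outer unit normals $n$.

For each such $p$ there is an angle $\phi$ for which
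\[
G(s,z):=\ip z{e^{i\phi}}-wH(\phi-\omega s)
\]
vanishes at $p$. Since $G\leq0$ on $\overline R$, we have $n=\nabla G(p)/|\nabla G(p)|$. Here $|\nabla G|\geq1$. As $w\to0$ with $k$ fixed, $\partial_sG=O(w^{2/3})$ and $D^2G=O(w^{1/3})$ uniformly. Taylor's formula gives \eqref{eq:ext}, so $(X,\cN)$ is a block for small $w$. We choose $w\leq r^2/6$ so small that also
\begin{equation}\label{eq:twist}
\omega r/4\geq k\log(r/w).
\end{equation}

Let $E$ be given by Lemma~\ref{lem:assembly}. In the cylinder $Q:=\{|s|<r/2,\ |z|<r/2\}$ around the $k$th block we have
\begin{equation}\label{eq:rod}
\Omega\cap Q=R\cap Q .
\end{equation}
Indeed, a point of $Q\setminus R$ is within $r/2$ of a nearest point $p\in\overline R$. It therefore lies on a segment $[p,p+n]\subset E_1$ with $(p,n)\in\cN$.

\emph{Step 2: The lens is thin along the rod.} Suppose that an $L$-bi-Lipschitz map $\Phi$ takes $(\Omega,x)$ to $\Lambda(\psi)$, where $x\in A\times\{0\}$, $\psi$ is $L$-Lipschitz and $L\geq1$. Write $(\sigma,t)$ for the target coordinates. The function $f:=(|t|-\psi(\sigma))\circ\Phi$ is $2L^2$-Lipschitz near $x$, and negative exactly on $\Omega$. Consider a block with $k>16L^3$, so close to $x$ that all points used below lie in the domains of $\Phi$ and $\Phi^{-1}$.

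Put $T_0:=w/(2L)$ and $T_1:=r/(8L)$. For $|s|\leq r/4$ write $\Phi(s,0)=(\sigma_s,t_s)$, so that $|t_s|<\psi(\sigma_s)$. We claim that $\psi(\sigma_s)\leq T_0/4$. Otherwise, moving $t_s$ towards $0$ by at most $T_0/4$, we find a point within $w/8$ of $(s,0)$ at which $f<-T_0/4$. The ball of radius $w/(16L^3)$ about this point lies in $\Omega\cap Q\subset R$. This is impossible, as the minor semi-axis of $w\mathcal E$ is $w/k$.

\emph{Step 3: Winding.} On the rectangle $[-r/4,r/4]\times[T_0,T_1]$ define
\[
q(s,T)=(\tilde s,\tilde z):=\Phi^{-1}(\sigma_s,t_s+T).
\]
Then $|q-(s,0)|\leq LT$, so $q\in Q$. By Step 2, $f(q)\geq T-2\psi(\sigma_s)\geq T/2$. Since $f(\tilde s,0)<0$, it follows that $|\tilde z|\geq T/(4L^2)$. In particular $\tilde z$ has a continuous argument on the rectangle.

The map $q$ is $L$-Lipschitz in $T$ and $L^2$-Lipschitz in $s$. So the argument changes by at most $4L^3\log(T_1/T_0)$ along each of the sides $s=\pm r/4$, and by at most $16L^5$ along the side $T=T_1$.

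On the side $T=T_0$ we have $|q-(s,0)|\leq w/2$, and $q\notin R$ by \eqref{eq:rod}. As $w\mathcal E$ contains the real interval $(-w,w)$, the number $e^{-i\omega\tilde s}\tilde z$ is never real there. So the argument of $\tilde z$ changes along this side by at least $\omega(r/2-w)-\pi\geq\omega r/4-\pi$. Therefore
\[
\omega r/4\leq\pi+16L^5+8L^3\log(r/w).
\]
Since $\log(r/w)\geq1$, this contradicts \eqref{eq:twist} for large $k$.
\end{proof}

\section{Non-orientable Holes in Higher Dimensions}
For $d\geq4$, a small ball in $\R^{d-2}$ contains long closed curves. Along such a curve a thin piece of the complement can make a half turn while twisting slowly.

\begin{lemma}[Non-orientable blocks]\label{lem:klein}
Let $d\geq4$. Over every ball $B$ of radius at most $1$ there is a block $(X,\cN)$ with an open set $W\subset X$ such that
\begin{itemize}
\item[(i)] every $p\in X\setminus W$ occurs in a pair $(p,n)\in\cN$;
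\item[(ii)] $W$ is homotopy equivalent to a closed, connected, non-orientable manifold of dimension $d-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a smooth simple closed curve $\Gamma\subset\operatorname{int}B$ of length $|\Gamma|\geq20\pi$, and a tubular neighbourhood $V:=\{d_\Gamma\leq2\rho\}\subset B$. Let $\theta:V\to\R/\pi\Z$ be $\pi/|\Gamma|$ times the arclength parameter of the nearest point of $\Gamma$. If $\rho$ is small, then $\theta$ and $d_\Gamma^2$ are smooth and $|\nabla\theta|\leq1/10$.

On $V\times\C$ write $a+ib:=e^{-i\theta(s)}z$. The pair $(a,b)$ is defined up to a common sign, which changes once around $\Gamma$. For small $w>0$ set
\[
\mu:=\frac{d_\Gamma(s)^2}{\rho^2}+\frac{a^2}{w^2},\qquad g:=w^3\Big(\frac14-(\mu-1)^2\Big),
\]
and define $X:=\{|b|\leq g\}$ and $W:=\{|b|<g\}$. On $X$ we have $1/2\leq\mu\leq3/2$, so $d_\Gamma<3\rho/2$ and $|z|\leq2w$.

Contract $b$ to $0$, and then scale the normal coordinates of $\Gamma$ together with $a$. This deforms $W$ onto $\{b=0,\ \mu=1\}$. The normal bundle of $\Gamma$ is trivial, so this set is the mapping torus of a reflection of $S^{d-3}$. For $d=4$ it is a Klein bottle. This proves (ii).

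For $p\in X\setminus W$, choose a real branch of $\theta$ on the ball of radius $\rho/2$ about the $s$-coordinate of $p$. For each sign such that $G:=\pm b-g$ vanishes at $p$, put the pair $(p,n)$ with $n:=\nabla G(p)/|\nabla G(p)|$ into $\cN$. The following estimates hold uniformly on $\{|z|\leq2w\}$ as $w\to0$. The first and second derivatives of $g$ are $O(w)$, we have $\nabla b=(0,ie^{i\theta})+O(w)$, and the Hessian form of $b$ is
\[
(\dot s,\dot z)\mapsto-2\ip{\nabla\theta}{\dot s}\operatorname{Re}(e^{-i\theta}\dot z)+O(w)|\dot s|^2 .
\]
For small $w$ it follows that $|\nabla G|\geq1/2$ and $\|D^2G\|\leq1/2$, and that the $s$-component of $n$ is $O(w)$. The set $\cN$ is compact.

Let $q\in X$. If the $s$-coordinates of $p$ and $q$ are less than $\rho/2$ apart, then $G(q)\leq0$, and Taylor's formula gives \eqref{eq:ext}. Otherwise, for small $w$,
\[
\ip n{q-p}=O(w)\leq\rho^2/8\leq\tfrac12|q-p|^2 .
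\]
So $(X,\cN)$ is a block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Apply Lemma~\ref{lem:assembly} to the blocks of Lemma~\ref{lem:klein}. Each $W_k$ is a connected open subset of $\Omega$ whose boundary lies in $E_1$. So it is a component of $\Omega$. These components lie in arbitrarily small neighbourhoods of any $x\in A\times\{0\}$.

If $(\Omega,x)$ were topologically equivalent to $\Lambda(\psi)$, some $W_k$ would be homeomorphic to a component of $\Lambda(\psi)$. Contracting $t$, it would be homotopy equivalent to an open set $U\subset\R^{d-1}$. By Alexander duality,
\[
H_{d-3}(U;\Z)\cong\check H^1(S^{d-1}\setminus U;\Z),
\]
and a first \v Cech cohomology group is torsion-free. On the other hand, the group $H_{n-1}(\,\cdot\,;\Z)$ of a closed connected non-orientable $n$-manifold has torsion subgroup $\Z/2$ \cite[Corollary~3.28]{Hat}. With $n=d-2$ this is a contradiction.
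\end{proof}

\chapter{The Set of Topological Singularities}\label{ch:dim}

We use two facts from dimension theory \cite[Theorems~III.2 and~IV.3]{HW}. A separable metric space that is a countable union of closed sets of dimension at most $n$ has dimension at most $n$. A subset of $\R^{n+1}$ with empty interior has dimension at most $n$.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Equivalence to a half-space is an open condition on $\partial E_1$, so $\Sigma(E_1)$ is compact.

Over $\{\psi>0\}$, the boundary of a lens consists of two disjoint continuous graphs. Hence, in any chart in which $\Omega$ is a lens, $\Sigma(E_1)$ lies in $\partial\{\psi>0\}\times\{0\}$. The set $\partial\{\psi>0\}$ is nowhere dense in $\R^{d-1}$. For $d=3$, Theorem~\ref{thm:three} provides such a chart at every point. In general, Theorem~\ref{thm:lip} shows that the non-encircled part of $\Sigma(E_1)$ is covered by countably many compact sets of dimension at most $d-2$. The same holds for the encircled part by Proposition~\ref{prop:enc}(i). This proves the dimension bound.

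For the converse, choose balls $B_k\subset\R^{d-1}$ accumulating exactly at $A$, as in Chapter~\ref{ch:counter}; if $A$ is empty, take none. Let $F$ be a large closed ball with the interiors of the $B_k$ removed, and let $E:=F\times\{-1,1\}$. Consider a boundary point $(s,t)$.

If $t\notin\{-1,0,1\}$, its contributors lie in a hyperplane that does not contain it. If $|t|=1$, then $d_F(s)=1$, so $s$ lies outside the large ball and the contributor is unique. In both cases the point is regular. The germ there is equivalent to $\{|t|<-s_1\}$, and hence to a half-space.

If $t=0$, then $s\in\partial F$, and $\Omega$ is given near the point by \eqref{eq:model}. For $s\notin A$, the set $F$ is locally a smooth domain, and the germ is again equivalent to a half-space. For $s\in A$, every neighbourhood of $(s,0)$ contains whole components of $\Omega$, lying over some of the $B_k$. So $\Sigma(E_1)=A\times\{0\}$.
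\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} G.~Alberti, L.~Ambrosio and P.~Cannarsa, \emph{On the singularities of convex functions}, Manuscripta Math. \textbf{76} (1992), 421--435.

\bibitem{Arn} C.~Arnal, \emph{The distance function to a finite set is a topological Morse function}, arXiv:2407.15578.

\bibitem{ACD} C.~Arnal, D.~Cohen-Steiner and V.~Divol, \emph{Critical points of the distance function to a generic submanifold}, arXiv:2312.13147.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Ferry} S.~Ferry, \emph{When $\eps$-boundaries are manifolds}, Fund. Math. \textbf{90} (1976), 199--210.

\bibitem{Fu} J.~H.~G.~Fu, \emph{Tubular neighborhoods in Euclidean spaces}, Duke Math. J. \textbf{52} (1985), 1025--1046.

\bibitem{GR} V.~Gershkovich and H.~Rubinstein, \emph{Morse theory for min-type functions}, Asian J. Math. \textbf{1} (1997), 696--715.

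\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{John} F.~John, \emph{Rotation and strain}, Comm. Pure Appl. Math. \textbf{14} (1961), 391--413.

\bibitem{LRT} J.~S.~W.~Lamb, M.~Rasmussen and K.~G.~Timperi, \emph{On boundaries of $\eps$-neighbourhoods of planar sets: singularities, global structure, and curvature}, arXiv:2012.13515.

\bibitem{Lyt} A.~Lytchak, \emph{A note on subsets of positive reach}, arXiv:2302.05157.

\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mic} E.~Michael, \emph{Continuous selections. II}, Ann. of Math. \textbf{64} (1956), 562--580.

\bibitem{RW} J.~Rataj and S.~Winter, \emph{On volume and surface area of parallel sets}, Indiana Univ. Math. J. \textbf{59} (2010), 1661--1685.

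\bibitem{RZ12} J.~Rataj and L.~Zaj\'i\v cek, \emph{Critical values and level sets of distance functions in Riemannian, Alexandrov and Minkowski spaces}, arXiv:0911.4020.

\bibitem{RZ17} J.~Rataj and L.~Zaj\'i\v cek, \emph{On the structure of sets with positive reach}, arXiv:1604.08841.

\bibitem{SYM} A.~Song, K.~M.~Yim and A.~Monod, \emph{Generalized Morse theory of distance functions to surfaces for persistent homology}, arXiv:2306.14716.

\end{thebibliography}

\end{document}
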